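\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\bbK}{{\mathbb K}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\T}{{\mathcal T}}
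\newcommand{\U}{{\mathcal U}}
\newcommand{\W}{{\mathcal W}}

\begin{document}

\title[Bounded Embeddings of $C^*$-Algebras]{Bounded Embeddings of
$C^*$-Algebras and the Failure of Gardner's Theorem for Subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05, 46L07, 47L30, 22D12, 22D55}
\keywords{completely bounded homomorphism, similarity problem,
property (T), uniformly bounded representation}

\begin{abstract}
We construct separable $C^*$-algebras $\A$ and $\B$ such that $\A$ is
completely boundedly isomorphic to a complemented subalgebra of $\B$,
although the only $*$-homomorphism of $\A$ into $\B$, or into its
stabilization, is zero. Thus Gardner's theorem on isomorphisms has no
analogue for embeddings, and an extension of $C^*$-algebras may split
as Banach algebras without splitting as $C^*$-algebras. The algebra
$\A$ is simple and exact: it is the reduced $C^*$-algebra of a lattice
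in $\Sp(n,1)$. We also show that nuclearity rules out such examples.
If $\A$ is separable, and either $\A$ is nuclear or $\B$ has the weak
expectation property, then a completely bounded homomorphism of $\A$
into $\B$ is asymptotically similar, inside $\B$, to a
$*$-homomorphism with the same kernel. We apply this to embeddings,
splittings and homotopies.
\end{abstract}
\maketitle

\section{Introduction and Tempering Paths}

Let $u:\A\rightarrow\B$ be a bounded homomorphism between
$C^*$-algebras which need not preserve adjoints. When $u$ is
bijective, Gardner~\cite{Gardner} proved that $\A$ and $\B$ are
$*$-isomorphic. Pitts~\cite{Pitts} recovered this from a theorem on
norming algebras, and showed that if $u$ is merely injective, then it
has closed range and completely bounded inverse. When $\B=\B(\H)$,
Kadison~\cite{Kadison} asked whether $u$ is similar to a
$*$-homomorphism. Haagerup~\cite{HaagerupSim} showed that this holds
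for completely bounded $u$, and an affirmative answer in general is
given in the recent preprint~\cite{OpenAI}. For other algebras $\B$,
Pisier~\cite{PisierSim,PisierNote} showed that the similarity cannot
always be found in $\B$, even when $\B$ is a von Neumann algebra.
However, the example in~\cite{PisierNote} is upper triangular, and its
diagonal is a $*$-homomorphism into the same algebra. It therefore
leaves open a more basic question. If $\A$ embeds in $\B$ as a Banach
algebra, must $\A$ embed in $\B$ as a $C^*$-algebra?

In this paper we show that the answer is no, even when $\A$ and $\B$
are separable and $\A$ is a quotient of $\B$. In our example
(Theorem~\ref{main}) there is no non-zero $*$-homomorphism of $\A$ into
$\B$ at all. We also show that the answer is yes when $\A$ is
separable and nuclear, and, for completely bounded embeddings of
separable algebras, when $\B$ has the weak expectation property
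(Theorem~\ref{positive}). This section contains the two general
theorems from which these results follow.

Tensor products of $C^*$-algebras are minimal, $\bbK$ denotes the
compact operators on $\ell^2$, and $\Ad s$ is the map
$x\mapsto sxs^{-1}$. The letters $\Gamma$ and $\Lambda$ denote countable
discrete groups, and $\lambda$ and $\rho$ are the left and right
regular representations. (The books~\cite{BHV,BrownOzawa} cover the
facts we use about property (T), weak containment and tensor products.)

\begin{definition}\label{pathdef}
A \textit{tempering path} for $\Gamma$ is a family
$(\pi_t)_{0<t\leq1}$ of representations of $\Gamma$ by invertible
operators on a Hilbert space $\H$ such that
\begin{enumerate}
\item[i)] $\kappa:=\sup\{\norm{\pi_t(g)}:0<t\leq1,\ g\in\Gamma\}$ is
finite;
\item[ii)] $t\mapsto\pi_t(g)$ is norm continuous for each $g\in\Gamma$;
\item[iii)] $\pi_1$ is unitary and weakly contained in $\lambda$;
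\item[iv)] there are unit vectors $\xi_t\in\H$ with
$\lim_{t\to0}\norm{\pi_t(g)\xi_t-\xi_t}=0$ for each $g\in\Gamma$.
\end{enumerate}
\end{definition}

Property (T) will enter through the following result.

\begin{theorem}[Akemann--Walter~\cite{AkemannWalter}]\label{kazhdan}
If $\Lambda$ has property (T), then the full group algebra
$C^*(\Lambda)$ contains a projection $p_\Lambda$ which acts in every
unitary representation as the projection onto the invariant vectors.
\end{theorem}

It follows that an infinite group with property (T) has no tempering
path made of unitary representations. Our first theorem turns a
non-unitary path into a $C^*$-algebra $\B$. The idea is that a
$*$-homomorphism into $\B$ would produce a forbidden path of unitary
representations. Playing a deformation against property (T) in this
way goes back to Connes and Jones~\cite{ConnesJones}, and
Skandalis~\cite{Skandalis} used $p_\Lambda$, as we do, to separate the
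left--right representation from the minimal tensor product.

\begin{theorem}\label{obstruction}
Suppose $\Gamma$ has a tempering path, and put $\A=C^*_r(\Gamma)$.
There exist a separable unital $C^*$-algebra $\B$, a unital
homomorphism $u:\A\rightarrow\B$ with $\norm{u}_{cb}\leq\kappa^2$, and
a $*$-homomorphism $q:\B\rightarrow\A$ with $q\circ u=\id$, having the
following property. If $\Lambda$ is an infinite group with property
(T) and $\D$ is a unital nuclear $C^*$-algebra with a faithful tracial
state, then every $*$-homomorphism
\[C^*_r(\Lambda)\longrightarrow\B\otimes\D\otimes\bbK\]
is zero.
\end{theorem}

\begin{proof}
We first continue the path until it contains the trivial
representation as a direct summand. Fix a free ultrafilter $\omega$,
and let $\pi_0$ be the ultraproduct of $(\pi_{1/k})_{k\geq1}$, acting on
the Hilbert space ultrapower $\H_\omega$. It fixes the unit vector
$\xi=(\xi_{1/k})_k$. Let $e$ be the projection onto the span of $\xi$
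and set
\[\pi_t(g)=\pi_0(g)+t\,e\pi_0(g)(1-e)\qquad(-1\leq t\leq0).\]
Relative to $e$, the representation $\pi_0$ is upper triangular, and
$\pi_t$ is obtained by multiplying its corner by $1+t$. Hence $\pi_t$
is a representation. It is a convex combination of $\pi_0$ and its
diagonal part $\pi_{-1}$, so it is bounded by $\kappa$. Let
$\Pi=\bigoplus_{-1\leq t\leq1}\pi_t$, and let $\U$ be the separable
$C^*$-algebra generated by $\Pi(\Gamma)$. For a Hilbert space $\K$ and
$c\in\U\otimes\B(\K)$, write $c_t$ for the summand of $c$ with index $t$.

We claim that
\begin{equation}\label{connected}
\text{if $c\in\U\otimes\B(\K)$ is a projection and $c_1=0$, then $c=0$.}
\end{equation}
Suppose first that $c$ is a finite sum of operators $x\otimes T$, where
$x$ is a word in $\Pi(\Gamma)\cup\Pi(\Gamma)^*$. Then $t\mapsto c_t$ is
norm continuous on $(0,1]$ and on $[-1,0]$. Evaluating on the
algebraic tensor product of $\H_\omega$ and $\K$ also gives
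$\norm{c_0}\leq\sup_{t>0}\norm{c_t}$. These properties pass to uniform
limits, so they hold for every $c\in\U\otimes\B(\K)$. Now if $c$ is a
projection with $c_1=0$, then $c_t=0$ on $(0,1]$, hence $c_0=0$, and
hence $c_t=0$ on $[-1,0]$. This proves \eqref{connected}.

Define $S(\zeta\otimes\delta_h)=\Pi(h)\zeta\otimes\delta_h$ for
$h\in\Gamma$, and put $u(a)=S(1\otimes a)S^{-1}$. Then
$\norm{u}_{cb}\leq\kappa^2$ and
$u(\lambda(g))=\Pi(g)\otimes\lambda(g)$. Let
\[\B=C^*(u(\A))\subseteq\U\otimes\A.\]
For $b\in\B$, the subspace $\xi\otimes\ell^2(\Gamma)$ reduces $b_{-1}$.
Restriction to this subspace is a $*$-homomorphism
$q:\B\rightarrow\A$ with $q\circ u=\id$. Since $\pi_1$ is unitary,
$u_1(a):=u(a)_1$ defines a $*$-homomorphism, and
\begin{equation}\label{endpoints}
b_1=u_1(q(b))\qquad(b\in\B),
\end{equation}
because the two sides are $*$-homomorphisms which agree on $u(\A)$.

Let $\theta:C^*_r(\Lambda)\rightarrow\B\otimes\D\otimes\bbK$ be a
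non-zero $*$-homomorphism. The projection $\theta(1)$ is unitarily
equivalent to a projection in some $\B\otimes M_k(\D)$. After
replacing $\D$ with $M_k(\D)$, we may therefore suppose that $\theta$
maps into $\B\otimes\D$. Put $\E=\A\otimes\D$. The product trace on
$\E$ is faithful. Let $\K=\ell^2(\Gamma)\otimes L^2(\D)$ be its GNS
space, and let $J$ be the canonical conjugation on $\K$. Set
\[v=(q\otimes\id)\circ\theta:C^*_r(\Lambda)\rightarrow\E.\]
By \eqref{connected} and \eqref{endpoints}, $v(1)\neq0$. Since
$1\otimes J\E J$ commutes with $\B\otimes\D$, the assignment
\[s\mapsto\theta(\lambda(s))\,\bigl(1\otimes Jv(\lambda(s))J\bigr)
\qquad(s\in\Lambda)\]
extends to a $*$-homomorphism
$z:C^*(\Lambda)\rightarrow\U\otimes\B(\K)$. Consider the projection
$c=z(p_\Lambda)$.

On the reducing subspace $\xi\otimes\K$, the operator $z(s)_{-1}$ is
given by $y\mapsto v(\lambda(s))\,y\,v(\lambda(s))^*$ for $y\in\E$. It
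fixes the non-zero vector $v(1)$, so $c\neq0$.

We finish by showing that $c_1=0$, contrary to \eqref{connected}. The
representation $(g,h)\mapsto\pi_1(g)\otimes\lambda(g)\rho(h)$ of
$\Gamma\times\Gamma$ is weakly contained in
$(g,h)\mapsto\lambda(g)\otimes\lambda(g)\rho(h)$. The latter comes from
a free action, so it is a multiple of the regular representation.
Also, $\D$ is nuclear, so its left and right actions on $L^2(\D)$ are
jointly continuous for the minimal norm. Thus there is a
$*$-representation $\Phi$ of $\E\otimes\overline{\E}$ with
\[\Phi(x\otimes\overline y)=(u_1\otimes\id)(x)\,(1\otimes JyJ).\]
By \eqref{endpoints},
$z(s)_1=\Phi\bigl(v(\lambda(s))\otimes\overline{v(\lambda(s))}\bigr)$.
Fell's absorption principle now shows that $z(\cdot)_1$ factors through
$C^*_r(\Lambda)$. As $\Lambda$ is infinite, the image of $p_\Lambda$ in
$C^*_r(\Lambda)$ is zero, so $c_1=0$.
\end{proof}

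Our second theorem goes in the other direction. It says that a
similarity in the bidual is enough to produce a $*$-homomorphism into
$\B$ itself. The proof combines a convexity argument with an
intertwining of the kind familiar from Elliott's classification
program.

\begin{theorem}\label{straighten}
Let $u:\A\rightarrow\B$ be a bounded homomorphism, where $\A$ is a
separable $C^*$-algebra and $\B$ is a unital $C^*$-algebra. Let $\J$ be
a closed ideal of $\B$ (possibly $\B$) containing $u(a^*)^*-u(a)$ for
every $a\in\A$. The following are equivalent.
\begin{enumerate}
\item[i)] There is a positive invertible $h\in\B^{**}$ such that
$u(a^*)^*h=hu(a)$ for every $a\in\A$.
\item[ii)] There is a norm continuous path $(s_t)_{t\geq0}$ of
invertible elements of $1+\J$, with $s_0=1$ and
$\sup_t\norm{s_t^{\pm1}}<\infty$, such that $\Ad s_t\circ u$ converges
pointwise in norm to a $*$-homomorphism as $t\to\infty$.
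\end{enumerate}
The limit in (ii) has the same kernel as $u$ and agrees with $u$
modulo $\J$.
\end{theorem}

\begin{proof}
The last assertion is clear. If (ii) holds, then any weak-$*$ cluster
point of $s_t^*s_t$ as $t\to\infty$ satisfies (i).

Assume (i), and write $\partial_k(a)=u(a^*)^*k-ku(a)$. Let $z$ be the
central projection with $\J^{**}=z\B^{**}$. Since $(1-z)u$ preserves
adjoints, we may replace $h$ with $zh+1-z$. Choose $C\geq1$ with
$C^{-1}\leq h\leq C$. By Kaplansky's density theorem and functional
calculus, $h$ lies in the weak-$*$ closure of the convex set
\[\Omega=\{k\in1+\J: C^{-1}\leq k\leq C\}.\]
As $k\in\Omega$ tends weak-$*$ to $h$, each $\partial_k(a)$ tends weakly
to $0$ in $\B$. Let $(a_j)_{j\geq1}$ be dense in $\A$. The
Hahn--Banach theorem gives $h_n\in\Omega$ with
$\norm{\partial_{h_n}(a_j)}\leq2^{-n}$ for $j\leq n$. Put $h_0=1$ and
define $h_t$ for $t\geq0$ by linear interpolation. Starting from
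$s_0=1$, define recursively
\[y_t=\bigl((s_n^*)^{-1}h_ts_n^{-1}\bigr)^{1/2},\qquad s_t=y_ts_n
\qquad(n<t\leq n+1).\]
Then $s_t^*s_t=h_t$, and $s_t$ is a continuous path in $1+\J$. We have
$\norm{s_t^{\pm1}}^2\leq C$ and $C^{-1}\leq y_t\leq C$.

Fix $j\leq n<t\leq n+1$, and put $b=s_nu(a_j)s_n^{-1}$ and
$b'=(s_nu(a_j^*)s_n^{-1})^*$. Then
\[b'-b=(s_n^*)^{-1}\partial_{h_n}(a_j)s_n^{-1}\qquad\text{and}\qquad
b'y_t^2-y_t^2b=(s_n^*)^{-1}\partial_{h_t}(a_j)s_n^{-1}.\]
Both have norm at most $C2^{-n}$, so
$\norm{[y_t^2,b]}\leq2C^32^{-n}$. Since
\[[y_t,b]=\int_0^\infty e^{-ry_t}[y_t^2,b]\,e^{-ry_t}\,dr,\]
we obtain $\norm{[y_t,b]}\leq C^42^{-n}$, and therefore
\[\norm{s_tu(a_j)s_t^{-1}-s_nu(a_j)s_n^{-1}}
=\norm{[y_t,b]y_t^{-1}}\leq C^52^{-n}.\]
The maps $\Ad s_t\circ u$ are uniformly bounded, so they converge
pointwise to a homomorphism. The estimate for $b'-b$ shows that the
limit preserves adjoints.
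\end{proof}

\section{Applications}

We now verify the hypotheses of Theorems~\ref{obstruction}
and~\ref{straighten} in concrete cases. For the second of these we
rely on two theorems of Haagerup.

\begin{theorem}[Haagerup~\cite{HaagerupSim}]\label{HaagerupSimThm}
A completely bounded unital homomorphism of a unital $C^*$-algebra
into $\B(\H)$ is similar to a $*$-representation.
\end{theorem}

\begin{theorem}[Haagerup~\cite{HaagerupAm}]\label{HaagerupAmThm}
Let $\A$ be a unital nuclear $C^*$-algebra. There is a net of convex
combinations $d=\sum_i\mu_i\,a_i^*\otimes a_i$, with $\norm{a_i}\leq1$,
such that $\sum_i\mu_ia_i^*a_i\to1$ in norm and $a\cdot d-d\cdot a\to0$
in the projective tensor norm for every $a\in\A$.
\end{theorem}

(The result in~\cite{HaagerupAm} is stated for a virtual diagonal in
the weak-$*$ closure of these convex combinations; the net is obtained
from it by the Hahn--Banach theorem.)

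\subsection{An Application to Lattices in $\Sp(n,1)$}

Fix $n\geq2$ and let $G=\Sp(n,1)$. Cowling~\cite{Cowling} constructed a
family of uniformly bounded representations of $G$ running from the
quasi-regular representation towards the trivial one, and
Julg~\cite{Julg} proposed using them to get around property (T) in
$K$-theory. Dooley~\cite{Dooley} found norms for which the bounds stay
finite near the trivial representation; see
also~\cite{JulgNishikawa,Nishikawa,Vergara}. So the representations
below, and the existence of a common bound, are not new. We need the
common bound and norm continuity in the same realization, and we give
a direct proof that Cowling's realization has both.

We recall the geometry involved (see~\cite{Cowling,CDKR}). Put
$Q=4n+2$ and $m=Q/2$, and note that $m$ is an integer. The boundary of
quaternionic hyperbolic space is $N\cup\{\infty\}$, where $N$ is a
stratified group of homogeneous dimension $Q$. Write $0$ for its
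identity and $\delta_r$ for its dilations. Let $X_1,\dots,X_{4n-4}$ be
orthonormal left-invariant horizontal vector fields, and let $X_I$
denote a product of $|I|$ of them. The operator $\Delta=-\sum X_i^2$ is
positive, self-adjoint and injective on $L^2(N)$.

The stabilizer $P\subseteq G$ of $\infty$ is amenable. Its action on
$N$ is generated by left translations, dilations, and automorphisms
which preserve $\Delta$ and Haar measure. We have $G=P\cup PwP$, where
$w$ is an involution exchanging $0$ and $\infty$. On
$N\setminus\{0\}$, the map $w$ is smooth, preserves the horizontal
distribution, and satisfies
\[w\circ\delta_r=\delta_{1/r}\circ w,\qquad |wx|=|x|^{-1},\qquad
(\Jac w)(x)=|x|^{-2Q}.\]
Here $|\cdot|$ is a homogeneous gauge which is smooth away from $0$. In
particular, $w$ preserves the measure $|x|^{-Q}dx$.

Write $\norm{f}_{(\beta)}=\norm{\Delta^{\beta/2}f}_2$, and let $\W$ be
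the domain of $\Delta^{m/2}$ with its graph norm. The space
$C_c^\infty(N)$ is dense in $\W$, and for $f\in C_c^\infty(N)$ the
following hold.
\begin{enumerate}
\item[a)] For each integer $j\geq0$, $\norm{f}_{(j)}$ is equivalent to
$\sum_{|I|=j}\norm{X_If}_2$.
\item[b)] If $0\leq\beta<m$ and $1/p=1/2-\beta/Q$, then
$\norm{f}_p\leq C_\beta\norm{f}_{(\beta)}$. Also,
$\Delta^{\beta/2}f\in L^r(N)$ for $1<r<\infty$.
\item[c)] If $0\leq\beta<m$, then
$\norm{\,|x|^{-\beta}f}_2\leq C_\beta\norm{f}_{(\beta)}$.
\item[d)] For each $r>0$,
$\inf_c\int_{|x|<r}|f-c|^2\leq Cr^2\sum_i\int_{|x|<Cr}|X_if|^2$, where
$c$ runs over the constants.
\end{enumerate}
The density statement, (a) and (b) are due to
Folland~\cite[Sections 3 and 4]{Folland}; the homogeneous forms given
here follow from his by dilation. Statement (c) is Hardy's
inequality~\cite{CCR}, and (d) is the Poincar\'e
inequality~\cite{Jerison}.

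Below, $\lesssim$ denotes inequality up to a constant independent of
the functions and parameters which are varying. Put
\[[f]_j^2=\sum_{|I|=j}\int_N|x|^{2j-Q}|X_If|^2\,dx.\]
By (a), and by (c) applied to $X_If$ with $\beta=m-j$, we have
\begin{equation}\label{hardy}
\norm{f}_{(m)}\lesssim[f]_m\qquad\text{and}\qquad
[f]_j\lesssim\norm{f}_{(m)}\quad(1\leq j\leq m).
\end{equation}
For a radial function $f(x)=F(\log|x|)$, the chain rule and polar
coordinates give
\begin{equation}\label{radial}
[f]_j^2\lesssim\sum_{k=1}^j\int_\bbR|F^{(k)}|^2\qquad(1\leq j\leq m).
\end{equation}
Take a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$
on $[2,\infty)$, and put $\chi_L(x)=\chi(L^{-1}\log|x|)$ for $L\geq1$.
Then $\chi_L\in C_c^\infty(N)$ and
\begin{equation}\label{cutoff}
\norm{\chi_L}_{(m)}^2\lesssim1/L.
\end{equation}
The norm $\norm{\cdot}_{(m)}$ is invariant under dilations, so
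$\chi_L\circ\delta_{e^{3L}}\to0$ in $\W$ as $L\to\infty$. These
functions equal $1$ near $0$, and by (a), multiplication by an element
of $C_c^\infty(N)$ is bounded on $\W$. It follows that
$\T:=C_c^\infty(N\setminus\{0\})$ is dense in $\W$.

For a complex number $\eps$, put $\alpha(\eps)=(Q-\eps)/2$ and
\[(W_\eps f)(x)=|x|^{-\eps}f(wx)\qquad(f\in\T).\]
Then $W_\eps^2=1$, and $W_\eps$ is isometric for the norm of $L^2(N)$
when $\re\eps=Q$. What matters in the next estimate is that it stays
bounded as $\eps\to0$ along the real axis.

\begin{lemma}\label{inversion}
If $0<\re\eps\leq Q$ and $\beta=\re\alpha(\eps)$, then for $f\in\T$,
\[\norm{W_\eps f}_{(\beta)}\lesssim
(1+|\eps|)^m\Bigl(1+\frac{|\eps|}{\re\eps}\Bigr)\norm{f}_{(\beta)}.\]
\end{lemma}

\begin{proof}
We shall treat the radial part of $f$ separately. Let
$Ey=\frac{d}{dt}\big|_{t=0}\,y\circ\delta_{e^t}$. Differentiating the
identity $\norm{y\circ\delta_r}_{(\gamma)}=r^{\gamma-m}\norm{y}_{(\gamma)}$
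shows that for $y\in C_c^\infty(N)$ and $0\leq\gamma\leq m$,
\begin{equation}\label{euler}
\re\langle\Delta^{\gamma/2}Ey,\Delta^{\gamma/2}y\rangle
=(\gamma-m)\norm{y}_{(\gamma)}^2.
\end{equation}
Fix a real function $\varphi\in\T$ supported in $\{1<|x|<e\}$ with
$\int\varphi=1$. For $f\in\T$ and any complex $\eps$, define
\[F(t)=\int_Nf(\delta_{e^t}y)\varphi(y)\,dy,\qquad
H_\eps(t)=\int_t^\infty e^{-\eps s}F'(-s)\,ds,\]
and put $(Rf)(x)=F(\log|x|)$ and $(V_\eps f)(x)=H_\eps(\log|x|)$. Then
$Rf\in\T$. The function $V_\eps f$ is constant near $0$ and belongs to
$C_c^\infty(N)$. The radial profile of $W_\eps Rf$ is
$e^{-\eps t}F(-t)$, so $(E+\eps)W_\eps Rf=EV_\eps f$. Hence
$y_\eps:=W_\eps Rf-V_\eps f$ satisfies
\begin{equation}\label{ode}
Ey_\eps=-\eps W_\eps Rf\qquad\text{and}\qquad
(E+\eps)y_\eps=-\eps V_\eps f.
\end{equation}

Let $T_\eps$ denote either $W_\eps(1-R)$ or $V_\eps$. We claim that
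\begin{equation}\label{interp}
\norm{T_\eps f}_{(\re\alpha(\eps))}\lesssim
(1+|\eps|)^m\norm{f}_{(\re\alpha(\eps))}\qquad(0\leq\re\eps\leq Q).
\end{equation}

Suppose first that $\re\eps=Q$. The Cauchy--Schwarz inequality gives
$\norm{Rf}_2\lesssim\norm{f}_2$. By \eqref{euler} with $\gamma=0$ and
the first identity in \eqref{ode}, we have
$m\norm{y_\eps}_2\leq|\eps|\norm{Rf}_2$. Thus \eqref{interp} holds on
this line.

Suppose next that $\re\eps=0$. Put
$\mu(t)^2=\inf_c\int_{|y|<e}|f(\delta_{e^t}y)-c|^2\,dy$. By (d) and
Fubini's theorem,
\[\int_\bbR\mu^2\lesssim\sum_i\int_\bbR e^{(2-Q)t}
\int_{|x|<Ce^{t+1}}|X_if|^2\,dx\,dt\lesssim[f]_1^2
\lesssim\norm{f}_{(m)}^2.\]
For $k\geq1$, the derivative $F^{(k)}(t)$ is the integral of
$f\circ\delta_{e^t}$ against $(-E-Q)^k\varphi$, which has integral zero.
Therefore $|F^{(k)}|\lesssim\mu$, and
\begin{equation}\label{profile}
\int_\bbR|F^{(k)}|^2\lesssim\norm{f}_{(m)}^2\qquad(1\leq k\leq m).
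\end{equation}
Since $H_\eps'(t)=-e^{-\eps t}F'(-t)$, the estimates \eqref{hardy},
\eqref{radial} and \eqref{profile} give \eqref{interp} for $V_\eps$.
They also show that $g=f-Rf$ satisfies $[g]_j\lesssim\norm{f}_{(m)}$ for
$1\leq j\leq m$. The same is true for $j=0$, because
\[[g]_0^2=\int_\bbR\int_{1<|y|<e}
\bigl|f(\delta_{e^t}y)-F(t+\log|y|)\bigr|^2\frac{dy}{|y|^Q}\,dt
\lesssim\int_\bbR\Bigl(\mu(t)^2+\int_t^{t+1}|F'|^2\Bigr)dt.\]
As $w$ preserves the horizontal distribution and reverses dilations,
$X_I(W_\eps g)(x)$ is a sum of terms
\[\eps^k\,|x|^{-\eps-|I|}\,c(x)\,|wx|^{|I'|}\,(X_{I'}g)(wx),
\qquad k+|I'|\leq|I|,\]
where each $c$ is a fixed smooth function on $N\setminus\{0\}$,
homogeneous of degree $0$. Changing variables by $w$ gives
$[W_\eps g]_m\lesssim(1+|\eps|)^m\sum_{j=0}^m[g]_j$. So \eqref{interp}
holds on this line as well.

Now fix $\eps_0$ with $0<\re\eps_0<Q$, and put
$\beta_0=\re\alpha(\eps_0)$. Let $f_j$ be the spectral component of $f$
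corresponding to $2^j\leq\Delta^{1/2}<2^{j+1}$, so that $f=\sum_jf_j$ in
$\W$. Choose a large $k$, then choose $f_j'\in\T$ sufficiently close
to $f_j$ in $\W$, and put
\[f^\eps=\sum_{|j|\leq k}2^{j(\eps-\eps_0)/2}f_j'
+\Bigl(f-\sum_{|j|\leq k}f_j'\Bigr)\in\T.\]
Then $f^{\eps_0}=f$. By orthogonality of the $f_j$, we have
$\norm{f^\eps}_{(\re\alpha(\eps))}\lesssim\norm{f}_{(\beta_0)}$ on both
boundary lines. If $\zeta\in L^2(N)$ is a unit vector whose spectral
support for $\Delta$ is a compact subset of $(0,\infty)$, then
\[\eps\mapsto e^{(\eps-\eps_0)^2}\bigl\langle T_\eps f^\eps,
\Delta^{\overline{\alpha(\eps)}/2}\zeta\bigr\rangle\]
is entire and is bounded on the strip. On the boundary lines its
modulus is $\lesssim(1+|\eps_0|)^m\norm{f}_{(\beta_0)}$. The three lines
theorem gives \eqref{interp} at $\eps_0$, and the claim follows.

Finally, let $\eps$ and $\beta$ be as in the statement. Since
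$\beta-m+\re\eps=\frac12\re\eps$, formula \eqref{euler} and the second
identity in \eqref{ode} give
\[\norm{y_\eps}_{(\beta)}\leq
\frac{2|\eps|}{\re\eps}\norm{V_\eps f}_{(\beta)}.\]
As $W_\eps f=W_\eps(1-R)f+V_\eps f+y_\eps$, the lemma follows from
\eqref{interp}.
\end{proof}

\begin{lemma}\label{path}
Every discrete subgroup of $\Sp(n,1)$ has a tempering path.
\end{lemma}

\begin{proof}
For $0<\re\eps\leq Q$, the space $\Delta^{\alpha(\eps)/2}\T$ is dense in
$L^2(N)$. By Lemma~\ref{inversion}, the formula
\[U_\eps\Delta^{\alpha(\eps)/2}f=\Delta^{\alpha(\eps)/2}W_\eps f
\qquad(f\in\T)\]
defines a locally bounded family of operators on $L^2(N)$, and
$\kappa:=\sup_{0<\eps\leq Q}\norm{U_\eps}$ is finite.

We first show that $U_\eps$ is norm continuous. For $f\in\T$, the
function $\eps\mapsto U_\eps\Delta^{\alpha(\eps)/2}f$ is continuous for
$0<\re\eps\leq Q$ and analytic in the interior. By density and local
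boundedness, the same holds for $f\in\W$. If $\zeta$ has compact
spectral support in $(0,\infty)$, then
$\eps\mapsto\Delta^{-\alpha(\eps)/2}\zeta$ is an entire function with
values in $\W$. Thus $\eps\mapsto U_\eps\zeta$ is continuous, and
analytic in the interior, first for such $\zeta$ and then for all
$\zeta\in L^2(N)$. On the line $\re\eps=Q$, the operator $U_\eps$ is a
unitary involution, hence is self-adjoint. By Schwarz reflection,
$U_\eps$ extends to a weakly analytic function on $0<\re\eps<2Q$, and
such a function is norm continuous.

Now let $\eps\in(0,Q]$ be real, and put $\alpha=\alpha(\eps)$ and
$p=2Q/\eps$. The group $G$ acts isometrically on $L^p(N)$ by
\[\tau_p(g)f=(\Jac g^{-1})^{1/p}\,(f\circ g^{-1}),\]
and $\tau_p(w)$ agrees with $W_\eps$ on $\T$. By (b), there is a bounded
map $\iota_\eps:L^2(N)\rightarrow L^p(N)$ with
$\iota_\eps\Delta^{\alpha/2}f=f$ for $f\in C_c^\infty(N)$. It is
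injective, because (b) also gives
$\langle\zeta,f\rangle=\langle\iota_\eps\zeta,\Delta^{\alpha/2}f\rangle$
for $\zeta\in L^2(N)$ and $f\in C_c^\infty(N)$. The homogeneity of
$\Delta$ and the definition of $U_\eps$ give
\[\tau_p(g)\iota_\eps=\iota_\eps\tau_2(g)\quad(g\in P),\qquad
\tau_p(w)\iota_\eps=\iota_\eps U_\eps.\]
Hence $\sigma_\eps(g)=\iota_\eps^{-1}\tau_p(g)\iota_\eps$ defines a
representation of $G$ on $L^2(N)$, with
\[\sigma_\eps(g_1)=\tau_2(g_1),\qquad
\sigma_\eps(g_1wg_2)=\tau_2(g_1)U_\eps\tau_2(g_2)\qquad(g_1,g_2\in P).\]
These representations are bounded by $\kappa$ and are norm continuous
in $\eps$. Moreover $\sigma_Q=\tau_2$ is the quasi-regular
representation on $G/P$. Since $P$ is amenable, it is weakly contained
in the regular representation of $G$. Its restriction to a discrete
subgroup is therefore weakly contained in the regular representation
of that subgroup.

It remains to find almost invariant vectors. With $\varphi$ as in the
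proof of Lemma~\ref{inversion}, put $\eta_\eps=\iota_\eps^*\varphi$. We
have $1=\int\chi_L\varphi\leq\norm{\chi_L}_{(\alpha)}\norm{\eta_\eps}$.
Letting $\eps\to0$ and then $L\to\infty$, we see from \eqref{cutoff}
that $\norm{\eta_\eps}\to\infty$ as $\eps\to0$.

Fix $g\in P\cup\{w\}$. The functions
$\tau_p(g)^*\varphi=(\Jac g)^{1-1/p}(\varphi\circ g)$ are uniformly
bounded and have a common compact support. Their integrals $c_\eps$
tend to $1$ as $\eps\to0$. Put
$\psi_\eps=\tau_p(g)^*\varphi-c_\eps\varphi$, which has integral zero.
For $f\in\W$ we have $|\int f\psi_\eps|\lesssim\norm{f}_2$, while (d)
and \eqref{hardy} give $|\int f\psi_\eps|\lesssim\norm{f}_{(m)}$. Apply
the first bound to the spectral component of $f$ where $\Delta\geq1$
and the second to the component where $\Delta<1$. This yields
$|\int f\psi_\eps|\lesssim\norm{f}_{(\alpha)}$, uniformly in $\eps$. In
other words,
\[\sigma_\eps(g)^*\eta_\eps-c_\eps\eta_\eps=\iota_\eps^*\psi_\eps\]
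remains bounded. So the unit vectors
$\zeta_\eps=\eta_\eps/\norm{\eta_\eps}$ satisfy
$\norm{\sigma_\eps(g)^*\zeta_\eps-\zeta_\eps}\to0$. The common bound
$\kappa$ extends this to every $g\in G$. Thus
$\pi_t(g)=\sigma_{Qt}(g^{-1})^*$ restricts to a tempering path for each
discrete subgroup.
\end{proof}

We can now answer the question asked in the introduction.

\begin{theorem}\label{main}
Let $\Gamma$ be a torsion-free cocompact lattice in $\Sp(n,1)$, where
$n\geq2$, and let $\A=C^*_r(\Gamma)$. Then $\A$ is simple and exact,
and there is a separable unital $C^*$-algebra $\B$ with the following
properties.
\begin{enumerate}
\item[i)] There are a completely bounded unital homomorphism
$u:\A\rightarrow\B$ and a $*$-homomorphism $q:\B\rightarrow\A$ with
$q\circ u=\id$. In particular, $u$ is a complete isomorphism onto a
completely complemented subalgebra of $\B$.
\item[ii)] Every $*$-homomorphism of $\A$ into $\B\otimes\bbK$ is zero.
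\end{enumerate}
Consequently, the extension
$0\rightarrow\ker q\rightarrow\B\rightarrow\A\rightarrow0$ splits as an
extension of Banach algebras, but not as an extension of
$C^*$-algebras.
\end{theorem}

\begin{proof}
The group $\Gamma$ is torsion-free, hyperbolic and non-elementary, so
$\A$ is simple~\cite{delaHarpe} and exact~\cite[Chapter~5]{BrownOzawa}.
It is infinite and has property (T)~\cite{BHV}, and it has a tempering
path by Lemma~\ref{path}. Apply Theorem~\ref{obstruction} with
$\Lambda=\Gamma$ and $\D=\mathbb C$.
\end{proof}

\begin{corollary}
There are separable $C^*$-algebras $\C_1$ and $\C_2$, each completely
boundedly isomorphic to a complemented subalgebra of the other, such
that $\C_2$ is not $*$-isomorphic to a $C^*$-subalgebra of $\C_1$.
\end{corollary}

\begin{proof}
Take $\C_1=c_0\otimes\B$ and $\C_2=\A\oplus\C_1$, and note that
$\C_1\cong\B\oplus\C_1$.
\end{proof}

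\begin{remark}
Let $\D$ be a UHF algebra or the Jiang--Su algebra. Then
$u\otimes\id$ embeds $\A\otimes\D$ in $\B\otimes\D$, and
Theorem~\ref{obstruction} shows that every $*$-homomorphism of
$\A\otimes\D$ into $\B\otimes\D$ is zero. So both algebras in the
counterexample may be chosen to absorb $\D$.
\end{remark}

\subsection{Applications to Nuclear Algebras and the Weak Expectation
Property}

Let a unital $C^*$-algebra $\B$ act on $\H$ in its universal
representation. Then $\B$ has the \textit{weak expectation property}
(WEP) if some unital completely positive map
$\B(\H)\rightarrow\B^{**}$ fixes $\B$ pointwise. A non-unital algebra
has the WEP when its unitization does. Nuclear $C^*$-algebras and
injective von Neumann algebras have this property, and it is preserved
by tensoring with a nuclear algebra.

The averaging arguments in the next proof are the standard ones for
homomorphisms into von Neumann algebras (compare~\cite{PisierSim}).
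Theorem~\ref{straighten} is what brings their conclusion back into $\B$.

\begin{theorem}\label{positive}
Let $u:\A\rightarrow\B$ be a bounded homomorphism of $C^*$-algebras,
with $\A$ separable. Suppose either that $\A$ is nuclear, or that $\B$
has the WEP and $u$ is completely bounded. Then there is a norm
continuous path $(s_t)_{t\geq0}$ of invertible elements in the
unitization of $\B$, with $s_0=1$ and
$\sup_t\norm{s_t^{\pm1}}<\infty$, such that
\[\theta(a)=\lim_{t\to\infty}s_tu(a)s_t^{-1}\qquad(a\in\A)\]
exists in norm and defines a $*$-homomorphism
$\theta:\A\rightarrow\B$ with $\ker\theta=\ker u$. If $u$ preserves
adjoints modulo a closed ideal $\J$, the path can be chosen so that
$\theta=u$ modulo $\J$.
\end{theorem}

\begin{proof}
After adjoining units, we may suppose that $\A$, $\B$ and $u$ are
unital. We verify condition (i) of Theorem~\ref{straighten}. Let $\B$
act on $\H$ in its universal representation.

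Suppose that $\A$ is nuclear. For $d$ as in
Theorem~\ref{HaagerupAmThm}, put $h_d=\sum_i\mu_iu(a_i)^*u(a_i)$.
Applying the bounded bilinear map $(x,y)\mapsto u(x^*)^*u(y)$ to
$a\cdot d-d\cdot a$ gives $u(a^*)^*h_d-h_du(a)\to0$. Also
$h_d\leq\norm{u}^2$, and for $\zeta\in\H$,
\[\Bigl\|u\Bigl(\sum_i\mu_ia_i^*a_i\Bigr)\zeta\Bigr\|
\leq\norm{u}\sum_i\mu_i\norm{u(a_i)\zeta}
\leq\norm{u}\langle h_d\zeta,\zeta\rangle^{1/2}.\]
Thus any weak-$*$ cluster point $h$ of $(h_d)$ satisfies
$h\geq\norm{u}^{-2}$ and has the required property.

In the other case, Theorem~\ref{HaagerupSimThm} gives an invertible
$S\in\B(\H)$ with $u(a^*)^*S^*S=S^*Su(a)$ for all $a$. A unital
completely positive map $\B(\H)\rightarrow\B^{**}$ which fixes $\B$ is a
$\B$-bimodule map, so we may take $h$ to be the image of $S^*S$.
\end{proof}

\begin{corollary}\label{consequences}
Let $\A$ and $\B$ be $C^*$-algebras with $\A$ separable, and suppose
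that $\A$ is nuclear or that $\B$ has the WEP.
\begin{enumerate}
\item[i)] If there is an injective completely bounded homomorphism
$\A\rightarrow\B$, then $\A$ is $*$-isomorphic to a $C^*$-subalgebra of
$\B$.
\item[ii)] If a $*$-epimorphism $q:\B\rightarrow\A$ is split by a
completely bounded homomorphism, then it is split by a
$*$-homomorphism.
\item[iii)] Define a homotopy of completely bounded homomorphisms to be
a completely bounded homomorphism $\A\rightarrow C([0,1],\B)$. Then
each homotopy class contains exactly one ordinary homotopy class of
$*$-homomorphisms.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is immediate, and for (ii) take $\J=\ker q$. The path
$\Ad s_t\circ u$, completed by $\theta$ at $t=\infty$, shows that every
class in (iii) contains a $*$-homomorphism. If the endpoints of a
homotopy are $*$-homomorphisms, apply Theorem~\ref{positive} to the
homotopy with $\J=C_0((0,1),\B)$. This gives a homotopy of
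$*$-homomorphisms with the same endpoints.
\end{proof}

\begin{remark}
When $\A$ is nuclear, the same proof gives
Corollary~\ref{consequences} with ``bounded'' in place of ``completely
bounded.'' The theorem of~\cite{OpenAI} permits this replacement when
$\B$ has the WEP as well. None of our proofs uses that theorem.
\end{remark}

Theorem~\ref{main} shows that nuclearity of $\A$ cannot be weakened to
exactness in any part of Corollary~\ref{consequences}. We do not know
whether the algebra $\B$ in Theorem~\ref{main} is exact, and our
construction does not give embeddings with norm close to $1$.

\begin{question}
Can $\A$ embed in $\B$ as a Banach algebra, but not as a $C^*$-algebra,
when both are separable and exact? Are there separable examples in
which $\norm{u}_{cb}$ is arbitrarily close to $1$?
\end{question}

\end{document}
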